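\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A Muckenhoupt condition of order $n$]{Complete regularity of multivariate stationary processes and a Muckenhoupt condition of order $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

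\subjclass[2020]{60G10, 42B20, 47B35}

\begin{abstract}
We estimate from both sides the maximal correlation between the past of an arbitrary $d$-variate stationary process and its future at distance $n$, in terms of a local Muckenhoupt characteristic of the spectral measure. The estimates are uniform in $n$, and they are sharp in both the characteristic and the dimension. They contain the Treil--Volberg criterion for complete regularity, remove its assumption $W^{-1}\in L^1$, and determine the rate of mixing.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how fast the future of a multivariate stationary process becomes uncorrelated with its past. Treil and Volberg \cite{TV2} showed that, under an integrability assumption, the correlation tends to zero exactly when the spectral density satisfies an asymptotic Muckenhoupt condition. We prove a two-sided estimate which holds at each fixed distance and for every process. Their criterion is its limiting case.

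Let $x(k)=(x_1(k),\dots,x_d(k))$, $k\in\mathbb Z$, be a stationary sequence of square integrable random vectors. Its spectral measure $M\ne0$ is a nonnegative $d\times d$ matrix measure on the unit circle $\T$. The past $\cX_0$ and the future $\cX^n$ are the closed spans of the $x_j(k)$ with $k<0$ and with $k\ge n$. For $n\ge0$ put
\[
\rho_n=\sup\bigl\{|\E\,\xi\bar\eta| : \xi\in\cX_0,\ \eta\in\cX^n,\ \E|\xi|^2\le1,\ \E|\eta|^2\le1\bigr\},
\qquad \tau_n=\frac{\rho_n}{\sqrt{1-\rho_n^2}}.
\]
The process is \emph{completely regular} if $\rho_n\to0$.

Let $m$ be normalized Lebesgue measure on $\T$, let $\omega_\la$ be the harmonic measure of a point $\la$ of the disk $\D$, and write $\Phi(\la)=\int\Phi\,d\omega_\la$. By a \emph{weight} we mean a positive definite matrix function $V$ with $V,V^{-1}\in L^1$. For a weight put
\[
[V]_\la=\bigl\|V(\la)^{1/2}\,V^{-1}(\la)^{1/2}\bigr\|\ge1 .
\]
Here $V^{-1}(\la)$ is the harmonic extension of $V^{-1}$.

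Helson and Sarason \cite{HS,Sar} described the completely regular scalar processes. In the multivariate case the basic result is the following.

\begin{thm}[Treil, Volberg \cite{TV2}]\label{t-TV}
Let $dM=W\,dm$ and $W^{-1}\in L^1$. The process is completely regular if and only if $\limsup_{|\la|\to1}[W]_\la=1$.
\end{thm}

Four more equivalent conditions are given in \cite{TV2}. Densities with $W^{-1}\notin L^1$ are treated there through a theorem of Peller \cite{Pe1}, so one must first find a polynomial factor which removes the zeros of $W$.

Theorem \ref{t-TV} does not say how large $\rho_n$ is. The inequality $\rho_n\le\e$ can be expressed through the existence of a global analytic approximant; see \cite{HS} and, for matrices, Dom\'{\i}nguez \cite{Dom}. Particular rates, such as power and exponential ones, have been characterized by smoothness of the density; see \cite{IR,PKh,Pe2}. Much more is known for $n=0$. A weight $W$ has $\rho_0<1$ if and only if $Q_0=\sup_\la[W]_\la<\infty$ \cite{TV1}. Moreover $\tau_0\le C_dQ_0^3$ \cite{NPTV}, and the exponent is sharp for $d\ge2$ \cite{DKPTV}. For weighted estimates with characteristic close to $1$ see \cite{BP}. We know of no earlier two-sided estimate of $\rho_n$ by a Muckenhoupt characteristic that is uniform in $n$ and $M$, even for $d=1$.

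\subsection{The main result}

For an arbitrary spectral measure $M$ define
\[
Q_n(\la)=\inf\bigl\{[V]_\la : dM=P^*VP\,dm\bigr\},\qquad Q_n=\sup_{\la\in\D}Q_n(\la).
\]
The infimum is over $d\times d$ weights $V$ and $d\times d$ matrix polynomials $P$ of degree at most $n$, and $\inf\emptyset=\infty$. We call $Q_n$ the \emph{Muckenhoupt characteristic of order $n$}. If the density $W$ is a weight, then $Q_0(\la)=[W]_\la$. For a scalar density $w$,
\[
Q_n(\la)^2=\inf_T\int\frac wT\,d\omega_\la\int\frac Tw\,d\omega_\la ,
\]
where $T\not\equiv0$ runs over nonnegative trigonometric polynomials of degree at most $n$.

Throughout, $C$ and $c$ are positive absolute constants whose values may change.

\begin{thm}\label{t-main}
For every $d$-variate stationary process and every $n\ge0$, we have $\rho_n<1$ if and only if $Q_n<\infty$. In that case, with $\sigma_n=d\,(Q_n-1)$,
\begin{equation}\label{e-main}
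\tfrac12\sqrt{(Q_n-1)(Q_n+3)}\ \le\ \tau_n\ \le\ e^{CQ_n^2}\bigl(\sqrt{\sigma_n}+\sigma_n^2\bigr).
\end{equation}
Moreover, in all cases
\begin{equation}\label{e-small}
\tfrac13\min\{1,Q_n-1\}\le\rho_n^2\le 8e\,d\,(Q_n-1).
\end{equation}
\end{thm}

Both sides of \eqref{e-main} are optimal in the whole range of parameters.

\begin{thm}\label{t-sharp}
Let $d\ge1$, $q>1$ and $\sigma=d(q-1)$.
\begin{enumerate}
\item There is a $d$-variate process with $Q_0=q$ for which the first inequality in \eqref{e-main} is an equality at $n=0$.
\item There are a $d$-variate process and an $n$ such that
\[
Q_n\le q,\qquad \tau_n\ge c\,e^{cq^2}\bigl(\sqrt\sigma+\sigma^2\bigr).
\]
\end{enumerate}
\end{thm}

For processes of full rank there is also a determinant version. Let $dM=W\,dm$ with $\log\det W\in L^1$, which is necessary for $\rho_n<1$ in full rank. Put
\[
D_n=\sup_{\la\in\D}\Bigl\{e^{[\log\det W](\la)}\,\inf_R\,\det\int R^*W^{-1}R\,d\omega_\la\Bigr\}.
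\]
Here $R$ runs over $d\times d$ polynomials of degree at most $n$ with $R(\la)=I$ and $R^*W^{-1}R\in L^1$. The infimum is a least squares problem. When $W^{-1}\in L^1$ it equals $1/\det\sum_{j,k}\la^j\bar\la^k(\Gamma^{-1})_{jk}$, where $\Gamma$ is the block Toeplitz matrix $\bigl(\int z^{k-j}W^{-1}d\omega_\la\bigr)_{j,k=0}^n$. For $n=0$ the expression in braces is the one in condition 5 of \cite[Theorem 1.3]{TV2}, written for $W^{-1}$.

\begin{thm}\label{t-det}
If $dM=W\,dm$ and $\log\det W\in L^1$, then for all $n\ge0$
\[
\frac{\rho_n^2}{4e}\le\log D_n\le d\log\frac1{1-\rho_n^2}.
\]
\end{thm}

\begin{cor}
A stationary process of any rank is completely regular if and only if $Q_n\to1$. In the setting of Theorem \ref{t-det} this is also equivalent to $D_n\to1$. Whenever $\rho_n\le1/2$, the numbers $\rho_n^2$, $Q_n-1$ and (in that setting) $\log D_n$ are comparable, with constants depending only on $d$.
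\end{cor}

The essential feature of $Q_n$ is that $P$ is chosen after $\la$. The weight $V$ is tested at one point, and it need not satisfy the Muckenhoupt condition. So Theorem \ref{t-main} is a local-to-global principle. By Lemma \ref{l-global} below, if every point admits a factorization with $[V]_\la\le q$, then a single factorization satisfies $\sup_\la[V]_\la\le d^2e^{Cq^2}$. Theorem \ref{t-sharp} shows that the exponential in \eqref{e-main} is unavoidable already for scalar processes, in contrast with the polynomial bound for $n=0$.

In Theorem \ref{t-sharp}(2) the distance $n$ depends on $d$ and $q$; we do not determine the best bound for each fixed $n$. The examples which give the term $\sigma^2$ have rank one. Those which give $\sqrt\sigma$, and the scalar ones which give $e^{cq^2}$, have full rank.

\section{Plan of the proof}

Section \ref{s-hankel} restates the problem in terms of a Hankel operator. Section \ref{s-nec} proves the lower bounds in Theorem \ref{t-main}. Section \ref{s-small} proves the upper bound in \eqref{e-small} and Theorem \ref{t-det}. The upper bound in \eqref{e-main} is proved in Section \ref{s-large}, and the examples are in Section \ref{s-ex}.

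Two elementary remarks will be used often. The number $[V]_\la^2$ is the largest eigenvalue of $V(\la)V^{-1}(\la)$, so it is unchanged when $V$ is replaced by $B^*VB$ with $B$ constant and invertible. Also, $V^{-1}(\la)\ge V(\la)^{-1}$.

We first explain why Theorem \ref{t-main} contains Theorem \ref{t-TV}. This follows from \eqref{e-small} and the next proposition, which is not used elsewhere.

\begin{prop}
If $dM=W\,dm$ and $W^{-1}\in L^1$, then for every $n$
\[
\lim_{k\to\infty}Q_k\le\limsup_{|\la|\to1}[W]_\la\le2(1-\rho_n^2)^{-1/2}-1 .
\]
\end{prop}

\begin{proof}
Truncate the eigenvalues of $W$ from above and below, and take Fej\'er means. By dominated convergence we obtain a positive definite trigonometric polynomial $T$ with $\int\tr(WT^{-1}+TW^{-1}-2I)\,dm<\e$. Write $T=P^*P$ by the Fej\'er--Riesz theorem, and $W=P^*VP$. The singular values of $V(\la)^{1/2}V^{-1}(\la)^{1/2}$ are at least $1$, and their sum is at most $\frac12\tr(V+V^{-1})(\la)$. Hence $[V]_\la\le1+\e/(1-|\la|)$. Thus $Q_k(\la)\to1$ uniformly on compact subsets of $\D$. Since $Q_k(\la)\le[W]_\la$, the first inequality follows.

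For the second, let $\rho_n<1$ and take $W=P^*VP$ from Lemma \ref{l-global}. The rational function $P^{-1}=(P^{-1}V^{-1/2})V^{1/2}$ is integrable, so it has no poles on $\T$. For $\zeta=\la/|\la|$ we have $|z-\zeta|^2d\omega_\la\le8(1-|\la|)\,dm$. Therefore, for $y\in\C^d$,
\[
|W(\la)^{1/2}y|\le|V(\la)^{1/2}P(\zeta)y|+O\bigl(\sqrt{1-|\la|}\bigr)|y| .
\]
As $V^{-1}\in L^1$, we have $\|V(\la)^{-1}\|\le\|V^{-1}(\la)\|=o(1/(1-|\la|))$. So $W(\la)\le(1+o(1))P(\zeta)^*V(\la)P(\zeta)$. The same argument applies to $W^{-1}$, and gives $[W]_\la\le(1+o(1))[V]_\la$.
\end{proof}

\section{Reduction to a Hankel operator}\label{s-hankel}

Complexification does not change $\rho_n$, and the map $x_j(k)\mapsto z^ke_j$ identifies the span of the process with $L^2(M)$. So $\cX_0$ and $\cX^n$ become the closed spans of $z^k\C^d$ with $k<0$ and $k\ge n$.

Let $\bP_+$ and $\bP_-$ be the projections of $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$. The Hankel and Toeplitz operators are $\cH_\Phi=\bP_-\Phi|H^2$ and $\cT_\Phi=\bP_+\Phi|H^2$. We write $\Phi^{-*}=(\Phi^{-1})^*$. We use the following classical facts; see \cite{Roz,RR,Pe2}.

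\smallskip
(a) One has $\bigcap_k\cX^k=\{0\}$ if and only if $dM=W\,dm$ with $W=\Phi^*\Phi$ for some matrix function $\Phi\in H^2$. Then $W$ has constant rank $r$, and $W=F^*F$ for an outer $r\times d$ function $F\in H^2$, which maps $\cX^0$ unitarily onto $H^2(\C^r)$. Every such $\Phi$ equals $\Theta F$ with $\Theta\in H^\infty$, $\Theta^*\Theta=I$. The same holds with time reversed. The corresponding factor $G\in\overline{H^2}$ satisfies $W=G^*G$ and maps $\cX_0$ unitarily onto $H^2_-(\C^r)$.

(b) If $\log\det W\in L^1$, both factors exist, $r=d$, and $|\det F(\la)|^2=|\det G(\la)|^2=e^{[\log\det W](\la)}$. The entries of $F^{-1}$ and $G^{-*}$ lie in the Smirnov class, and square integrable functions of this class belong to $H^2$.

(c) (Nehari, Page) For a bounded matrix function $\Phi$ one has $\|\cH_\Phi\|=\min_{H\in H^\infty}\|\Phi-H\|_\infty$.

(d) (Wiener--Hopf factorization) If $\Phi$ is bounded and square and $\cT_\Phi$ is invertible, then $\Phi=G_0F_0^{-1}$ with $F_0^{\pm1}\in H^2$, $G_0^{\pm1}\in\overline{H^2}$.
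\smallskip

For a weight $V$ we denote its factors by $F_V,G_V$ and put $U_V=G_VF_V^{-1}$. This function is unitary-valued. By (b), $F_V^{-1}\in H^2$ and $G_V^{-1}\in\overline{H^2}$. Jensen's inequality gives
\begin{equation}\label{e-jensen}
G_V(\la)^*G_V(\la)\le V(\la),\qquad F_V(\la)^{-1}F_V(\la)^{-*}\le V^{-1}(\la).
\end{equation}

Both $F$ and $G$ exist if $\rho_n<1$. Indeed, suppose that $\bigcap_k\cX^k$ contains a unit vector $\xi$, and approximate it by a trigonometric polynomial $p$. Then $\bar z^j\xi\in\cX^n$ and $\bar z^jp\in\cX_0$ for large $j$, so $\rho_n=1$. The argument for the past is symmetric. Both factors also exist if $Q_n<\infty$, since $F_VP\in H^2$ and $\bar z^nG_VP\in\overline{H^2}$.

When $F$ and $G$ exist, define the unitary-valued $r\times r$ function $U$ by $UF=z^nG$. This is the shifted phase function of \cite{PKh,Pe1}. Since $(Wz^n\phi,\psi)=(UF\phi,G\psi)$, we have
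\begin{equation}\label{e-hankel}
\rho_n=\|\cH_U\|,\qquad \sqrt{1-\rho_n^2}=\inf\bigl\{\|Uf+g\|_2 : f\in H^2,\ \|f\|_2=1,\ g\in H^2_-\bigr\}.
\end{equation}

\begin{lm}\label{l-intertwine}
If $W=P^*VP$ with $V$ a weight and $\deg P\le n$, then there are isometry-valued functions $\Theta_+\in H^\infty$, $\Theta_-\in\overline{H^\infty}$ with $U_V\Theta_+=\Theta_-U$.
\end{lm}

\begin{proof}
By (a), $F_VP=\Theta_+F$ and $\bar z^nG_VP=\Theta_-G$. So $U_V\Theta_+F=G_VP=\Theta_-UF$, and $F$ has rank $r$.
\end{proof}

\section{Necessity}\label{s-nec}

The construction of $P$ in the next lemma is a matrix form of the argument of Helson and Sarason \cite{HS}.

\begin{lm}\label{l-global}
Let $\rho=\rho_n<1$ and $\delta=\sqrt{1-\rho^2}$. Then $W=P^*VP$, where $\deg P\le n$ and $V$ is a weight with $[V]_\la\le2/\delta-1$ for all $\la\in\D$.
\end{lm}

\begin{proof}
Choose $H\in H^\infty$ with $\|U-H\|_\infty=\rho$. Then $H^{-1}\in L^\infty$. The inner--outer factorization of the transpose gives $H=H_0\Theta$, where $\Theta$ is inner and unitary-valued and $H_0^{\pm1}\in H^\infty$. Put $U_0=U\Theta^*$. Since $\|I-U_0^*H_0\|_\infty<1$, the operator $\cT_{U_0}^*\cT_{H_0}=\cT_{U_0^*H_0}$ is invertible, and hence so is $\cT_{U_0}$. Write $U_0=G_0F_0^{-1}$ as in (d). As $U_0$ is unitary-valued, $V:=F_0^*F_0=G_0^*G_0$. The function
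\begin{equation}\label{e-P}
P:=F_0^{-1}\Theta F=z^nG_0^{-1}G
\end{equation}
lies in $H^1\cap z^n\overline{H^1}$. So it is a polynomial of degree at most $n$, and $P^*VP=W$. If $r<d$, we add zero rows to $P$ and an identity block to $V$ at the end of the proof. This does not change $[V]_\la$.

Put $A=G_0^*H_0F_0$, so that $A^{\pm1}\in H^1$. Since $V-A=G_0^*(U_0-H_0)F_0$, we have $\|I-V^{-1/2}AV^{-1/2}\|\le\rho$. Expanding this inequality and its adjoint form gives
\[
\delta^2V+A^*V^{-1}A\le2\re A,\qquad \delta^2V+AV^{-1}A^*\le2\re A .
\]
Multiply the second by $A^{-1}$ on the left and $A^{-*}$ on the right. With $Y=A^*V^{-1}A$ we get
\[
\delta^2V+Y\le2\re A,\qquad V^{-1}+\delta^2Y^{-1}\le2\re A^{-1}.
\]
Fix $\la$. After a constant congruence of $V$ and $A$ we may assume that $Y(\la)=\delta I$, and then $Y^{-1}(\la)\ge\delta^{-1}I$. Put $X=\re A(\la)>0$. Since $\re(A(\la)^{-1})\le X^{-1}$, integration against $\omega_\la$ gives
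\[
\delta^2V(\la)\le2X-\delta I,\qquad V^{-1}(\la)\le2X^{-1}-\delta I .
\]
Finally, $(2t-\delta)(2/t-\delta)\le(2-\delta)^2$ for $t>0$.
\end{proof}

Thus $Q_n\le2/\delta-1$, which is the first inequality in \eqref{e-main}. It gives $\rho_n^2\ge1-4(Q_n+1)^{-2}\ge(Q_n-1)/(Q_n+1)$, and so the first inequality in \eqref{e-small}.

\section{Small correlations and determinants}\label{s-small}

Let $\|\cdot\|_{\rm HS}$ be the Hilbert--Schmidt norm. For a bounded matrix function $\Phi$ put
\[
\beta_\Phi(\la)^2=\inf_{H\in H^2}\int\|\Phi-H\|_{\rm HS}^2\,d\omega_\la=\int\|\bP_-(\Phi k_\la)\|_{\rm HS}^2\,dm,
\qquad k_\la=\frac{\sqrt{1-|\la|^2}}{1-\bar\la z}.
\]
We use Bonsall's theorem \cite{Bon} in the form given by Treil \cite{Tr}: a Hankel operator $\Gamma$ from the scalar space $H^2$ to $H^2_-(E)$, where $E$ is a Hilbert space, satisfies $\|\Gamma\|\le2\sqrt e\,\sup_\la\|\Gamma k_\la\|$. Take for $E$ the matrices with the Hilbert--Schmidt norm. By (c), some $H\in H^\infty$ satisfies $\|\Phi-H\|_{\rm HS}\le2\sqrt e\sup_\la\beta_\Phi(\la)$ almost everywhere. Therefore
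\begin{equation}\label{e-rkt}
\|\cH_\Phi\|^2\le4e\sup_\la\beta_\Phi(\la)^2 .
\end{equation}

\begin{lm}\label{l-dual}
Let $\Psi$ be unitary-valued, and let $X\in H^2$ be a square matrix function with $\Psi^*X\in\overline{H^2}$ and $X(\la)=I$. Then $\beta_\Psi(\la)^2\le\tr(I-K^{-1})$, where $K=(X^*X)(\la)$.
\end{lm}

\begin{proof}
Take $H=K^{-1}X^*\Psi\in H^2$. Then $\|\Psi-H\|_{\rm HS}^2=\|I-XK^{-1}\|_{\rm HS}^2$, and the integral of this function against $\omega_\la$ is $\tr(I-K^{-1})$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{e-small}]
Let $Q_n<\infty$ and $W=P^*VP$. By Lemma \ref{l-intertwine}, $U=\Theta_-^*U_V\Theta_+$. Both $\Theta_-^*$ and $\Theta_+$ are analytic contractions, so $\beta_U\le\beta_{U_V}$. Apply Lemma \ref{l-dual} to $\Psi=U_V$ and $X=G_V^{-*}G_V(\la)^*$. Here $K=G_V(\la)V^{-1}(\la)G_V(\la)^*\le[V]_\la^2I$ by \eqref{e-jensen}. Hence
\[
\beta_U(\la)^2\le d\bigl(1-[V]_\la^{-2}\bigr)\le2d\bigl([V]_\la-1\bigr).
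\]
Take the infimum over the factorizations, and use \eqref{e-hankel} and \eqref{e-rkt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-det}]
Let $R$ be admissible at $\la$, and put $X=G^{-*}R\,G(\la)^*$. This function is square integrable. By (b), $X\in H^2$ and $U^*X=\bar z^nF^{-*}R\,G(\la)^*\in\overline{H^2}$. Lemma \ref{l-dual} gives
\[
\beta_U(\la)^2\le\log\det K=[\log\det W](\la)+\log\det\int R^*W^{-1}R\,d\omega_\la .
\]
Now \eqref{e-rkt} yields the first inequality.

For the second, let $\rho_n<1$ and keep the notation of Lemma \ref{l-global}. By \eqref{e-P}, the polynomial $R=z^nP^*$ equals $G^*G_0^{-*}$. So $R^*W^{-1}R=V^{-1}$ and $|\det R(\la)|^2=e^{[\log\det W-\log\det V](\la)}$. Using $R\,R(\la)^{-1}$ in the definition of $D_n$, we get
\[
D_n\le\sup_\la\,|\det F_0(\la)|^2\det V^{-1}(\la).
\]
Since $\|\cH_{U_0}\|\le\rho_n$, we have $\|\cT_{U_0}^{-1}\|\le1/\delta$. Also $\cT_{U_0}^*(k_\la G_0^{-*}y)=k_\la F_0(\la)^{-*}y$ for $y\in\C^d$. Hence $(V^{-1}(\la)y,y)\le\delta^{-2}|F_0(\la)^{-*}y|^2$, and $D_n\le\delta^{-2d}$.
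\end{proof}

\section{Proof of the upper bound in the whole range}\label{s-large}

Fix $q>Q_n$ and put $\kappa=1+d(q-1)$. We shall prove that
\begin{equation}\label{e-goal}
\sqrt{1-\rho_n^2}\ge e^{-Cq^2}\kappa^{-2}.
\end{equation}
This finishes the proof of Theorem \ref{t-main}. Indeed, if $\sigma_n\le1/(16e)$, the upper bound in \eqref{e-main} follows from \eqref{e-small}. Otherwise $(1+\sigma_n)^2\le C\sigma_n^2$, and we let $q\downarrow Q_n$ in \eqref{e-goal}.

The first step extracts from the factorizations a scalar inequality in which they no longer appear.

\begin{lm}\label{l-local}
Let $f\in H^2$, $g\in H^2_-$ and $h=Uf+g$. Then $|f(0)|\le C\kappa\|h\|_2$, and for all $\la\in\D$ and $b>0$
\begin{equation}\label{e-local}
\int\min(|f|,b)^2d\omega_\la\le2q^2|f(\la)|^2+Cb^{3/2}\bigl(\kappa\|h\|_{L^2(\omega_\la)}\bigr)^{1/2}.
\end{equation}
\end{lm}

\begin{proof}
All norms below are taken with respect to $\omega_\la$. Choose $W=P^*VP$ with $[V]_\la\le q$. After a constant congruence, $V(\la)=V^{-1}(\la)=:\Sigma$, and then $I\le\Sigma\le qI$. Since $\|V^{\pm1}\|\le2+\tr(V+V^{-1}-2I)$ pointwise,
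\begin{equation}\label{e-kappa}
\int\|V^{\pm1}\|\,d\omega_\la\le2\kappa .
\end{equation}
Put $\phi=F_V^{-1}\Theta_+f\in H^1$ and $\psi=G_V^{-1}\Theta_-g\in\overline{H^1}$. Lemma \ref{l-intertwine} gives $\phi+\psi=G_V^{-1}\Theta_-h$. The Riesz projection on Hilbert space valued functions has weak type $(1,1)$, with an absolute constant. After a M\"obius change of variable, this and \eqref{e-kappa} give
\[
\|\phi-\phi(\la)\|_{2/3}\le C\|\phi+\psi\|_1\le C\kappa^{1/2}\|h\|_2 .
\]
On $\T$ we have $|f|=|F_V\phi|\le f_1+f_2$, where $f_1=|F_V\phi(\la)|$ and $f_2=\|F_V\|\,|\phi-\phi(\la)|$. By \eqref{e-jensen},
\[
\|f_1\|_2^2=(\Sigma\phi(\la),\phi(\la))\le q\,\|F_V(\la)^{-1}\|^2|f(\la)|^2\le q^2|f(\la)|^2 .
\]
H\"older's inequality and \eqref{e-kappa} give $\|f_2\|_{1/2}\le C\kappa\|h\|_2$. Now \eqref{e-local} follows from $\min(|f|,b)^2\le2f_1^2+2b^{3/2}f_2^{1/2}$.

For $\la=0$ we have $\psi(0)=0$, so $|\phi(0)|\le\|\phi+\psi\|_1$. Thus $\|\phi\|_{2/3}\le C\kappa^{1/2}\|h\|_2$, and $|f(0)|\le\|f\|_{1/2}\le C\kappa\|h\|_2$.
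\end{proof}

The second step is a distribution function argument in the spirit of Burkholder and Gundy \cite{BG}. No reverse H\"older inequality is available for $V$. Instead we average over a range of levels whose logarithmic length is a large multiple of $q^2$. Put
\[
\ell=32q^2,\qquad A=e^{\ell},\qquad \cS=U\bP_++\bP_- .
\]

\begin{lm}\label{l-Lp}
For $2<p\le2+1/\ell$ and $u\in L^p(\C^r)$,
\[
\|u\|_p\le K(p-2)^{-1/2}\|\cS u\|_p,\qquad K=CA^3\kappa .
\]
\end{lm}

\begin{proof}
Let $f=\bP_+u$, $g=\bP_-u$ and $h=\cS u$. Since $|g|\le|f|+|h|$, it is enough to estimate $\|f\|_p$. Let $B_t$ be Brownian motion in $\D$ started at $0$, and regard functions on $\T$ as functions of its exit point. Put $f^*=\sup_t|f(B_t)|$ and $h^*=\sup_t\|h\|_{L^2(\omega_{B_t})}$. Doob's inequality, with exponents $p$ and $p/2$, gives
\[
\|f^*\|_p\le2\|f\|_p,\qquad \|h^*\|_p\le C(p-2)^{-1/2}\|h\|_p .
\]
Let $s>s_0:=|f(0)|$. Stop the motion when $|f(B_t)|$ first equals $s$, and apply \eqref{e-local} at that point with $b=As$. By the strong Markov property,
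\begin{multline*}
\E\bigl[\min(|f|,As)^2;\,f^*>s\bigr]\\
\le2q^2s^2\Prob(f^*\ge s)+C(As)^{3/2}\,\E\bigl[(\kappa h^*)^{1/2};\,f^*\ge s\bigr].
\end{multline*}
Multiply by $s^{p-3}$ and integrate over $s>s_0$. On the left keep only the event $|f|>As_0$ and the levels $|f|/A<s<|f|$. As $(p-2)\ell\le1$, we have $(1-A^{2-p})/(p-2)\ge\ell/2=16q^2$. On the right use the inequalities of Doob and H\"older. This gives
\[
16q^2\bigl(\|f\|_p^p-(As_0)^p\bigr)\le8q^2\|f\|_p^p+CA^{3/2}\bigl(\kappa\|h^*\|_p\bigr)^{1/2}\|f\|_p^{p-1/2}.
\]
Hence $\|f\|_p\le CAs_0+CA^3\kappa\|h^*\|_p$. Finally, $s_0\le C\kappa\|h\|_2$ by Lemma \ref{l-local}.
\end{proof}

The bound in Lemma \ref{l-Lp} blows up as $p\to2$. It does so slowly enough for Shneiberg's stability argument \cite{Sh} to reach the endpoint.

\begin{proof}[Proof of \eqref{e-goal}]
Let $u$ be a simple function with $\|u\|_2=1$. Put $y=\cS u$ and $\e=\|y\|_2\le2$. For $|\re\alpha|<1/2$ put $p(\alpha)=2/(1-\re\alpha)$ and
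\[
u_\alpha=|u|^{-\alpha}u,\qquad y_\alpha=(|y|/\e)^{-\alpha}y ,
\]
these functions being zero where $u$ and $y$ are. Their norms in $L^{p(\alpha)}$ are $1$ and $\e$. Also $\|\cS\|_{L^p\to L^p}\le C$ for $4/3\le p\le4$.

Fix $0<t<1/2$ and $p=p(t)$. For a simple function $v$ with $\|v\|_{p'}=1$, the function $v_\alpha=|v|^{(\alpha-t)/(1+t)}v$ has norm $1$ in the dual of $L^{p(\alpha)}$. So $\int(\cS u_\alpha-y_\alpha)\cdot v_\alpha\,dm$, with the bilinear pairing, is analytic in the strip and bounded by $C$. It vanishes at $\alpha=0$. By the Schwarz lemma, $\|\cS u_t-y_t\|_p\le Ct$.

Take $t=cK^{-2}$ with $c$ small. Then $2t\le p-2\le1/\ell$, and Lemma \ref{l-Lp} gives
\[
1=\|u_t\|_p\le K(2t)^{-1/2}(\e+Ct)\le K(2t)^{-1/2}\e+\tfrac12 .
\]
Thus $\e\ge cK^{-2}$. By density $\|\cS u\|_2\ge cK^{-2}\|u\|_2$ on $L^2$, and \eqref{e-hankel} gives \eqref{e-goal}.
\end{proof}

\section{Examples: proof of Theorem \ref{t-sharp}}\label{s-ex}

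For part (1), let $A=(1+\gamma z)/(1-\gamma z)$ with $0<\gamma<1$, let $W=|A|^2I$, and put $\delta=(1-\gamma^2)/(1+\gamma^2)$. Then $W(0)=W^{-1}(0)=(2/\delta-1)I$, so $Q_0\ge2/\delta-1$. On $\T$ we have $|\bar A/A-\delta/A|=|1-\delta/A|=\sqrt{1-\delta^2}$, so $\rho_0\le\sqrt{1-\delta^2}$. By Lemma \ref{l-global} both inequalities are equalities. Every value $Q_0>1$ is obtained in this way.

\subsection{Separation of scales}

For part (2) we build the density on a torus and substitute powers of $z$ of very different sizes for the variables. This device goes back to Bourgain \cite{Bou}; see \cite{KT,DKPTV} for its relatives in weighted theory. For $|\mu|=1$ let $\omega_\mu$ be the point mass at $\mu$.

\begin{lm}\label{l-sep}
Fix integers $0\le j_1<\dots<j_s$. Let $L\to\infty$ along a sequence of integers, let $\la_L\in\D$, and suppose that $\la_L^{L^{j_i}}\to\mu_i$ for each $i$. Then for $\Phi\in C(\T^s)$
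\[
\int\Phi\bigl(z^{L^{j_1}},\dots,z^{L^{j_s}}\bigr)\,d\omega_{\la_L}(z)\to\int\Phi\,d\omega_{\mu_1}\cdots d\omega_{\mu_s}.
\]
If $|\mu_i|<1$, then $\mu_k=0$ for all $k>i$.
\end{lm}

\begin{proof}
The last assertion is clear. For the first it suffices to take a character with exponents $a_1,\dots,a_s$. Let $a_i$ be the last nonzero one, and put $a=\sum a_kL^{j_k}$. The left side equals $|\la_L|^{|a|}e^{ia\arg\la_L}$, and $|\la_L|^{|a|}\to|\mu_i|^{|a_i|}$. If $\mu_i=0$, both sides vanish in the limit. Otherwise $|\mu_k|=1$ for $k<i$, and the arguments converge as required.
\end{proof}

By compactness, to bound $\limsup_{L\to\infty}Q_n$ it is enough to bound $Q_n(\la_L)$ along such sequences. For each limit $(\mu_i)$ we shall give a continuous positive definite $V$ on the torus, independent of $L$, such that $W=P^*VP$ with $\deg P\le n$ for large $L$. Then $[V]_{\la_L}$ can be computed in the limit measure. We call a variable \emph{frozen} if its $\mu_i$ lies on $\T$.

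Put $\xi_k(u)=k^{-1/2}(1,u,\dots,u^{k-1})^{\top}$. If $u$ is uniform on $\T$ and $b>0$ is independent of $u$, then
\begin{equation}\label{e-spread}
\E\bigl(I+(b-1)\xi_k\xi_k^*\bigr)^{\pm1}=\Bigl(1+\frac{\E b^{\pm1}-1}k\Bigr)I .
\end{equation}
So spare degree in $P$ allows us to spread a scalar oscillation over $k$ directions.

\begin{lm}\label{l-ex1}
For all $d\ge1$ and $q>1$ there are a process of full rank and an $n$ with $Q_n\le q$ and $\tau_n=\sqrt\sigma$.
\end{lm}

\begin{proof}
Use the variables $z$, $u=z^L$ and $\zeta=z^n$, where $n=L^2$. Let $\gamma^2=\sigma/(1+\sigma)$, $w=|1-\gamma z\zeta|^2$ and $W=w\oplus I_{d-1}$. The phase function of $w$ is $\bar z(z^{n+1}-\gamma)/(1-\gamma z^{n+1})$, whose antianalytic part is $-\gamma\bar z$. So $\rho_n=\gamma$ and $\tau_n=\sqrt\sigma$.

If $z$ is frozen at $\mu$, take $P=(1-\gamma\mu\zeta)\oplus I$. Then $V=I$ on the support of the limit measure.

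Otherwise $u$ and $\zeta$ are uniform in the limit. Let $\Xi=\operatorname{diag}(1,u,\dots,u^{d-1})\,O$, where $O$ is a constant unitary matrix with first column $\xi_d(1)$. Put $a=\sqrt{1-\gamma^4}$, $b=w/a$, $P=\Xi(\sqrt a\oplus I)$ and $V=I+(b-1)\xi_d\xi_d^*$. Then $W=P^*VP$, and $\E b^{\pm1}=\sqrt{1+2\sigma}<1+\sigma$. By \eqref{e-spread}, the limit of $[V]_{\la_L}$ is less than $q$.
\end{proof}

\subsection{A density with large correlation}

Let $N$ be large, and let $z_1,\dots,z_N$ and $\zeta=e^{2i\theta}$ be independent and uniform on $\T$. We write $\E_k$ and $\Prob_k$ for conditioning on $z_1,\dots,z_k$, and $\E_\theta$ for the average in $\zeta$ alone. Put
\[
X_k=\prod_{i\le k}\bigl(1+\tfrac12\re z_i\bigr),\qquad v_k=\max_{0\le i\le k}X_i,\qquad X=X_N,\quad v=v_N,
\]
with $X_0=1$, and define
\[
w=v\,(S+\eta^2),\qquad S=\sin^2\theta=\tfrac14|1-\zeta|^2,\qquad \eta=\frac X{Nv}.
\]
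Doob's inequality gives
\begin{equation}\label{e-doob}
\Prob_k(v>t)\le X_k/t\qquad(t\ge v_{k-1}).
\end{equation}
For $k\le i$ let $Z_{k,i}=X_k+\frac12\sum_{k<l\le i}X_{l-1}z_l$, and write $Z_k=Z_{k,N}=X+iY_k$. We have $\re Z_{k,i}=X_i$. Hence the mean value property, applied one variable at a time, gives
\begin{equation}\label{e-mean}
\E_i\,\Phi(Z_k)=\Phi(Z_{k,i})\qquad\text{for $\Phi$ analytic in $\re z>0$.}
\end{equation}
To pass to the circle we use auxiliary variables $u_1,\dots,u_N$ and substitute
\[
z_k=z^{L^{2k}},\qquad u_k=z^{L^{2k+1}},\qquad \zeta=z^n,\qquad n=L^{2N+2}.
\]

\begin{lm}\label{l-ex2}
If $N$ is large and $L$ is large in terms of $N$, then the density $w$ has $\tau_n\ge cN$.
\end{lm}

\begin{proof}
Define $\gamma\in(1/2,1)$ by $(1-\gamma)^2=4\gamma\eta^2$, so that $w=\frac v{4\gamma}|1-\gamma\zeta|^2$. Let $\chi=\log Z_0$. Then $|\im\chi|\le\pi/2$ and $|\chi|\le CN$. By Runge's theorem, $\chi$ is a uniform limit of polynomials in $Z_0-1$ without constant term, and $Z_0-1$ has positive frequencies after the substitution. Put
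\[
\phi=\frac{\zeta\chi}{1-\gamma\zeta},\qquad \psi=\frac{\bar\chi}{1-\gamma\bar\zeta}.
\]
Expand in powers of $\zeta$ and $\bar\zeta$. We see that $\phi$ and $\psi$ are uniform limits of trigonometric polynomials on the torus which, for large $L$, fall into $\cX^n$ and $\cX_0$ respectively. By Lemma \ref{l-sep} with $\la_L=0$, it is enough to prove that $\E\,w|\phi+\psi|^2\le CN$ and $\E\,w|\phi|^2\ge cN^3$.

With $B=(\zeta-\gamma)/(1-\gamma\zeta)$ we have $(1-\gamma\bar\zeta)(\phi+\psi)=(B+1)\chi-2i\im\chi$. Also $\E_\theta|B+1|^2=2(1-\gamma)\le4\eta$. Since $v\le(3/2)^N$, inequality \eqref{e-doob} gives $\E v\le N$. Therefore
\[
\E\,w|\phi+\psi|^2\le C\,\E\bigl[v\eta|\chi|^2+v\bigr]\le CN .
\]

For $t\ge1$, stop at the first $i$ with $X_i>t$. Then $X_i\le3t/2$, so $\Prob(v>t)\ge\frac2{3t}\E[X;\,X>t]$. Under the probability measure with density $X$, the numbers $\log(1+\frac12\re z_i)$ are independent and identically distributed, with positive mean. By the law of large numbers, $\Prob(v>t)\ge1/(3t)$ for $1\le t\le e^{cN}$. At the same stopping time $|\E_i\chi|\ge\log t$, by \eqref{e-mean}. Hence
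\[
4\,\E\,w|\phi|^2\ge\E\,v|\chi|^2=\int_0^\infty\E\bigl[|\chi|^2;\,v>t\bigr]dt\ge\int_1^{e^{cN}}\frac{\log^2t}{3t}\,dt\ge cN^3 .\qedhere
\]
\end{proof}

\subsection{Local factorizations}

We now show that the characteristic of this density is small. The building blocks are the positive functions
\[
T_k=X_k^2S+(X\cos\theta+Y_k\sin\theta)^2=\tfrac12\bigl(X_k^2+|Z_k|^2\bigr)+\tfrac12\re\bigl(\overline{(Z_k^2-X_k^2)}\,\zeta\bigr).
\]
For large $L$ the frequencies of $Z_k^2-X_k^2$ lie in $[L^{2k+2}/2,\,4L^{2N}]$. Hence, for any fixed trigonometric polynomial $g(z_1,\dots,z_k)$ and large $L$,
\begin{equation}\label{e-deg}
\deg(gT_k)\le n-L^{2k+2}/4 .
\end{equation}

\begin{lm}\label{l-Tk}
$\E_k[T_k/w]\le4NX_k$ and $\E_k[w/T_k]\le3v_k/X_k^2$.
\end{lm}

\begin{proof}
If $\mathcal Q$ is a positive quadratic form in $(\cos\theta,\sin\theta)$, then $\E_\theta\mathcal Q^{-1}=(\det\mathcal Q)^{-1/2}$. So $\E_\theta(S+\eta^2)^{-1}\le1/\eta$ and $\E_\theta T_k^{-1}=1/(XX_k)$.

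From $T_k\le(X_k^2+2Y_k^2)S+2X^2$ we get $\E_\theta[T_k/w]\le X_k+2Y_k^2/v+2NX$. Put $y_i=\im Z_{k,i}$. Then
\[
\E_{i-1}[y_i^2/v_i]\le(y_{i-1}^2+X_{i-1}^2/8)/v_{i-1}\le y_{i-1}^2/v_{i-1}+X_{i-1}/8 .
\]
Thus $\E_k[Y_k^2/v]\le NX_k/8$, which proves the first inequality.

For the second, note first that $\E_\theta[v\eta^2/T_k]\le1/X_k\le v_k/X_k^2$. Next, $\cot\theta$ has the standard Cauchy distribution, so the Poisson formula in the half-plane gives
\[
\E_\theta\frac S{T_k}=\E_\theta\frac1{X_k^2+(Y_k+X\cot\theta)^2}=\frac g{X_k},\qquad g=\re\frac1{X_k+Z_k}>0 .
\]
By \eqref{e-mean}, $\E_ig\le1/X_i$ for $i\ge k$. For $t\ge v_k$, stop at the first $i$ with $X_i>t$ and use \eqref{e-doob} to get $\E_k[g;\,v>t]\le X_k/t^2$. Therefore $\E_k[vg]\le v_k/X_k+X_k/v_k\le2v_k/X_k$.
\end{proof}

\begin{lm}\label{l-split}
Let $1\le j\le N$ and $A\ge1$, and put $a=v_{j-1}$. Then $w=b_0S+bT$, where $b_0$, $b$, $T$ are positive continuous functions of $z_1,\dots,z_N,\zeta$ such that
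\[
b_0\ge a,\qquad \E_jb_0\le a\bigl(1+\tfrac32\log A\bigr),\qquad \E_jb^{\pm1}\le1+C\sqrt N/A .
\]
Moreover, $T$ is a trigonometric polynomial, and for large $L$ its degree after the substitution is at most $n-L^{2j+2}/4$.
\end{lm}

\begin{proof}
Put $\alpha=Aa$ and $b_0=\min(v,\alpha)$. Since $X_j\le3a/2$, inequality \eqref{e-doob} gives the bound for $\E_jb_0$. It also gives $p:=\Prob_j(v>\alpha)\le3/(2A)$. For $j\le k\le N$ let $\pi_k$ be the increment of $\min((t-\alpha)_+,\alpha)$ between $t=v_{k-1}$ and $t=v_k$. If $\pi_k>0$, then $\alpha<X_k=v_k\le3\alpha$. Define
\[
w'=w-b_0S=(v-\alpha)_+S+v\eta^2,\qquad T'=v\eta^2+N^{-1/2}\sum_{k=j}^N\frac{\pi_k}{X_k^2}\,T_k .
\]

We estimate $w'/T'$ in three cases. If $v\le\alpha$, it equals $1$. If $\alpha<v\le2\alpha$, it is at most $\sqrt N$, because $T_k\ge X_k^2S$. If $v>2\alpha$, then $\sum\pi_k=\alpha$, and Jensen's inequality gives $w'/T'\le\sqrt N\alpha^{-2}\sum\pi_kX_k^2w/T_k$. By Lemma \ref{l-Tk},
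\[
\E_j[w'/T']\le1+\sqrt N\,p+9\sqrt N\,\alpha^{-1}\E_j\sum\pi_k\le1+10\sqrt N\,p .
\]

For the reciprocal, note that $w'\ge(1-\alpha/v_k)w\ge\pi_kw/X_k$ when $\pi_k>0$. So Lemma \ref{l-Tk} gives $\E_j[T'/w']\le1+4\sqrt N\,\E_j\nu$, where $\nu$ is the number of $k$ with $\pi_k>0$. Call such a $k<N$ \emph{successful} if $\re z_{k+1}\ge1/2$. This has conditional probability $1/3$, and it implies $v_{k+1}\ge\frac54v_k$. As $(5/4)^5>3$, at most five indices are successful, and none is when $v\le\alpha$. Hence $\E_j\nu\le3\cdot5p+p=16p$.

Finally, approximate $v\eta^2$ and $\pi_k/X_k^2$ uniformly by positive trigonometric polynomials in $z_1,\dots,z_N$ and in $z_1,\dots,z_k$ respectively. This turns $T'$ into a polynomial $T$ with $T/T'$ as close to $1$ as we wish. Its degree is bounded by \eqref{e-deg}. Put $b=w'/T$.
\end{proof}

\begin{lm}\label{l-ex3}
For $W=w\oplus0_{d-1}$ and every $A\ge1$,
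\[
\limsup_{L\to\infty}Q_n\le
\begin{cases}
C\sqrt{\log N},& d=1,\\[2pt]
\max\Bigl\{\sqrt{1+\tfrac32\log A},\ 1+\dfrac{C\sqrt N}{Ad}\Bigr\},& d\ge2 .
\end{cases}
\]
\end{lm}

\begin{proof}
Suppose first that $z_1,\dots,z_N$ are all frozen. Fixing them at their limit values turns $w$ into a function $|p|^2$, where $p$ is linear in $\zeta$. Take $P=p\oplus0$ and $V=(w/|p|^2)\oplus I$. Then $V=I$ on the support of the limit measure.

Otherwise let $z_j$ be the first of these variables that is not frozen. In the limit measure $a=v_{j-1}$ equals a constant $a_0$, and $u_j$ and all later variables are uniform. Apply Lemma \ref{l-split}. Its estimates hold for every value of $z_j$, so they hold in the limit measure.

If $d=1$, use $\sqrt N$ in place of $A$ and write $a_0S+T=|P|^2$ with $\deg P\le n$. Then $V=w/|P|^2$ satisfies $V\le b_0/a_0+b$ and $V^{-1}\le a_0/b_0+1/b$. So $\E V\le C\log N$ and $\E V^{-1}\le C$.

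If $d\ge2$, write $T=|p|^2$ with $\deg p\le n-L^{2j+2}/4$, and let $\xi=\xi_{d-1}(u_j)$. Let $P$ have first column $\bigl((1-\zeta)/2,\ p\,\xi^\top\bigr)^\top$ and all other columns zero. For large $L$ its degree is at most $n$. Put $V=b_0\oplus(I+(b-1)\xi\xi^*)$. Then $P^*VP=W$, and the estimate follows from Lemma \ref{l-split} and \eqref{e-spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}(2)]
Let $\sigma_0$ be a large absolute constant. If $\sigma\le\sigma_0$, then $q\le1+\sigma_0$, and Lemma \ref{l-ex1} suffices.

Let $\sigma>\sigma_0$. We use Lemmas \ref{l-ex2} and \ref{l-ex3} with $L$ large. If $d=1$, take $N=\lfloor e^{cq^2}\rfloor$ with $c$ small. Then $Q_n\le q$ and $\tau_n\ge cN$, and the factor $\sigma^2\le q^2$ is absorbed by decreasing the constants. If $d\ge2$, take $A=e^{(q^2-1)/2}$ and $N=\lfloor cA^2\sigma^2\rfloor$ with $c$ small. Then $Q_n\le q$ and $\tau_n\ge c\,e^{q^2}\sigma^2$.
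\end{proof}

\end{document}
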